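\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,bm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Expl}[Thm]{Example}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\mathchardef\mhyphen="2D
\newcommand{\TSp}{T_0\mhyphen\mathbf{ModSp}}
\newcommand{\ASp}{\mathbb{A}\mhyphen\mathbf{ModSp}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Coc}{\mathbf{Coc}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
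\newcommand{\X}{\mathbf{X}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\spz}{\mathrm{sp}}
\newcommand{\rlim}{\varinjlim}
\newcommand{\llim}{\varprojlim}
\newcommand{\uprod}{{\textstyle\prod_{\U}}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{\Large Limits, Colimits, and Spectra of Modelled Spaces\\ without Spatiality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Coste context specifies a class of algebras, a class of local algebras, and a class of admissible morphisms. It gives rise to a category of modelled spaces generalizing that of locally ringed spaces. Aratake proved that, for a spatial context, this category is complete and cocomplete and admits spectra and relative spectra. We determine, for an arbitrary context, exactly when each of these conclusions holds. The category is complete if and only if it is cocomplete, and this happens precisely when every parallel pair of homomorphisms between local algebras is equalized by a universal admissible morphism. Spectra exist precisely when the ordinary equalizers of such pairs are admissible, which amounts to a piecewise form of spatiality. We give similar criteria for relative spectra and for limits of any prescribed shape. For example, the locally ringed spaces whose stalks are henselian with real closed residue fields form a complete and cocomplete category, while those with strictly henselian stalks form a category which is neither.
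\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

The category $\mathbf{LRS}$ of locally ringed spaces has all small colimits \cite{DG80} and all small limits \cite{Gil11}, and the Zariski spectrum is right adjoint to its global section functor. One would like to know what remains of these facts when rings, local rings, and local homomorphisms are replaced by other algebras and maps. After the work of Hakim \cite{Hak72} and Cole \cite{Col16}, Coste \cite{Cos79} set up a general framework for this question. A \textit{Coste context} $(T_0,T,\Lambda)$ consists of a cartesian theory $T_0$, a coherent extension $T$ describing the local algebras, and a set $\Lambda$ of systems of equations $\psi(\bm u,\bm v)$ in unknowns $\bm v$ with parameters $\bm u$. A homomorphism is \textit{admissible} if solutions of these systems lift uniquely along it. If toposes are allowed as underlying spaces, every Coste context has spectra. Osmond gives a detailed account in \cite{Osm21a} and treats bilimits and bicolimits in \cite[Chapter 6]{Osm21b}.

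For topological spaces the picture is different. Write $\TSp$ for the category of $T_0$-modelled spaces and $\ASp$ for the subcategory of $T$-modelled spaces and admissible morphisms. Aratake \cite[Theorems 3.1, 4.1, 5.3]{Ara22} proved that $\ASp$ is complete and cocomplete, and that the forgetful functor and its relative versions have right adjoints. He assumes that the context is \textit{spatial}: each system in $\Lambda$ has at most one solution in every $T_0$-model. Jurka, Perutka, and Vok\v{r}\'inek \cite{JPV22} obtained colimits and spectra under the same uniqueness assumption, allowing infinite disjunctions in $T$. The assumption excludes the real \'etale spectrum, which is nevertheless a topological space by a theorem of Coste and Roy \cite{CR80}. It cannot simply be dropped, since $\ASp$ need not be closed under coequalizers in $\TSp$ \cite[Example 3.3]{Ara22}.

In this paper we replace spatiality by conditions which are necessary and sufficient. They involve set-based models only. For homomorphisms $f,g\colon B\rightrightarrows B'$ between $T$-models, not assumed admissible, let $\E(f,g)$ be the category of admissible morphisms $e\colon A\to B$ with $fe=ge$. Our main results, for any Coste context, are the following.
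\begin{itemize}
\item $\ASp$ is complete iff it is cocomplete iff every $\E(f,g)$ has a terminal object. The existence of finite limits, of coequalizers, or of filtered colimits is also equivalent to this (Theorem \ref{thm:main}).
\item $\ASp$ has limits of a given shape $\I$ iff every $\I^{\op}$-diagram in every $\E(f,g)$ admits a cocone (Theorem \ref{thm:limits}).
\item Spectra exist iff $\ASp$ is closed under colimits in $\TSp$ iff the equalizer of every pair $f,g$ is admissible. Syntactically, this says that each system in $\Lambda$ is covered, modulo $T$, by finitely many regular formulas having at most one solution (Theorem \ref{thm:spectra}, Corollary \ref{cor:closed}).
\item Relative spectra exist over every base iff the equalizer of $f,g$ is admissible whenever $\E(f,g)$ is non-empty (Theorem \ref{thm:relative}).
\end{itemize}
The proofs do not need $T$ to be coherent. They apply to any class of models reflected by admissible morphisms, once $B'$ is allowed to be an ultraproduct of local models.

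The first criterion is strictly weaker than the third. Indeed, we exhibit a context whose category $\ASp$ is complete and cocomplete but is not equivalent, over topological spaces, to that of a spatial context in any language. So the first result is not a consequence of Aratake's theorem by a change of presentation.

After recalling the framework in \S\ref{sec:review}, we attach to each pair $f,g$ a span of modelled spaces in \S\ref{sec:test}. This span is responsible for all the necessity statements. In \S\ref{sec:spectra} we prove a representability theorem and deduce the criteria for spectra. Limits are treated in \S\ref{sec:limits}. In \S\ref{sec:colimits} we obtain colimits from limits, and \S\ref{sec:examples} contains the examples. There we also explain why the point-set adjunction for Diers contexts, as stated in \cite{Osm20}, needs an additional hypothesis. Topos theory is used only in Corollary \ref{cor:topos}.

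Several ideas are borrowed. Constructing a spectrum from a prescribed class of points, and limits from such spectra, goes back to Gillam \cite{Gil11} and is the method of \cite{Ara22}. The passage from agreement of homomorphisms to definability is a variant of Bacsich's description of epimorphisms \cite{Bac74}. Encoding continuity by maps into ultraproducts is familiar from Makkai's ultracategories \cite{Mak87}.

\paragraph{Notations and conventions}
We follow the notation of \cite{Ara22} and cite the numbering of its arXiv version. Languages may be many-sorted, and tuples are printed in boldface. The category of topological spaces is $\Sp$, and $\K^{\mathbf 2}$ is the arrow category of $\K$.

\section{Review of the Framework}\label{sec:review}

\subsection{Contexts and Admissible Morphisms}

Let $T_0$ be a cartesian theory in a language $\mathcal L$. The category $\K$ of its models is locally finitely presentable, and $\K_\omega$ denotes the full subcategory of finitely presentable models. For a Horn formula $\varphi$, the model $M_\varphi\in\K_\omega$ represents the solutions of $\varphi$. Let $\Lambda$ be a set of pairs $(\varphi(\bm u),\psi(\bm u,\bm v))$ of Horn formulas with $T_0\models\psi\vdash\varphi$. A homomorphism $\alpha\colon A\to B$ is \textbf{admissible} if it is right orthogonal to $M_\varphi\to M_\psi$ for each $(\varphi,\psi)\in\Lambda$. That is, if $A\models\varphi(\bm a)$, then $\alpha$ maps the solutions of $\psi(\bm a,\bm v)$ in $A$ bijectively onto those of $\psi(\alpha\bm a,\bm v)$ in $B$.

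Admissible morphisms are closed under retracts and filtered colimits in $\K^{\mathbf 2}$. If $\beta$ is admissible, then $\beta\alpha$ is admissible iff $\alpha$ is. We refer to the last property as \textit{cancellation}.

\begin{Def}
A \textbf{context} is a triple $(T_0,\T,\Lambda)$, where $\T$ is a class of $T_0$-models, called \textbf{local}, such that every admissible morphism with local codomain has local domain. It is \textbf{spatial} if $T_0\models\psi(\bm u,\bm v)\land\psi(\bm u,\bm v')\vdash\bm v=\bm v'$ for all $(\varphi,\psi)\in\Lambda$.
\end{Def}

A \textbf{Coste context} is the case where $\T$ is the class of models of a theory $T$ obtained from $T_0$ by adding axioms $\varphi\vdash\bigvee_i\exists\bm v_i\,\psi_i$ with finitely many $(\varphi,\psi_i)\in\Lambda$. Such a class has the required property \cite[Lemma 1.17]{Ara22}, and the same proof works for infinite disjunctions. From now on we fix an arbitrary context.

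Let $\V$ be the smallest class of morphisms in $\K_\omega$ which contains the isomorphisms and the maps $M_\varphi\to M_\psi$ for $(\varphi,\psi)\in\Lambda$, and is closed under composition, pushouts along morphisms in $\K_\omega$, and finite colimits in $\K^{\mathbf 2}$. Admissible morphisms are right orthogonal to $\V$. Call a homomorphism \textbf{ind-\'etale} if it is left orthogonal to all admissible morphisms. We need Coste's factorization theorem (cf.\ \cite[Theorem 1.15]{Ara22}, \cite{Ane09}) in the following form.

\begin{Prop}\label{prop:fact}
For $\alpha\colon A\to B$, the category $\V\downarrow\alpha$ of commutative squares $k\to\alpha$ with $k\in\V$ is filtered. The colimit of the arrows $k$ is an ind-\'etale morphism $\ell\colon A\to C$, and the induced $\gamma\colon C\to B$ is admissible.
\end{Prop}
\begin{proof}
The category is essentially small and has finite colimits. The domain functor $\V\downarrow\alpha\to\K_\omega\downarrow A$ has the left adjoint $M\mapsto\id_M$, so it is final and $\ell$ has domain $A$. Left orthogonality is stable under colimits, so $\ell$ is ind-\'etale.

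Consider a square from $k\colon M\to N$ in $\V$ to $\gamma$. The map $M\to C$ factors through the codomain $N'$ of some $k'\in\V\downarrow\alpha$. The composite of $k'$ with $N'\to N'\amalg_MN$ is again an object of $\V\downarrow\alpha$, and its coprojection provides a filler. Fillers are unique, since the same argument applies to the codiagonal $N\amalg_MN\to N$, which lies in $\V$.
\end{proof}

Thus ind-\'etale and admissible morphisms form an orthogonal factorization system. In particular:
\begin{equation}\label{eq:split}
\text{if $e\alpha$ is ind-\'etale and $e$ is admissible, then $e$ is a split epimorphism.}
\end{equation}

\subsection{Categories of Modelled Spaces}

For a space $X$, let $\K(X)$ be the category of sheaves of $T_0$-models on $X$. It is the category of models of a limit sketch, hence locally presentable. Inverse images, in particular stalks, are left adjoints on these categories. A sheaf of $\mathcal L$-structures belongs to $\K(X)$ iff its stalks are $T_0$-models. A morphism in $\K(X)$ is the same as a family of homomorphisms between stalks which takes local sections to local sections \cite[Lemma 2.3]{Ara22}.

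An object of $\TSp$ is a pair $(X,P)$ with $P\in\K(X)$. A morphism $h\colon(X,P)\to(Y,Q)$ is a continuous map together with a morphism $h^*Q\to P$. We denote its stalk maps by $h_x\colon Q_{hx}\to P_x$. An object is \textbf{locally modelled} if all its stalks are local, and a morphism is \textbf{admissible} if all its stalk maps are. These form the subcategory $\ASp$. For Coste contexts this agrees with Aratake's definition \cite[Lemma 2.6]{Ara22}. The global section functor is $\Gamma\colon\ASp\to\K^{\op}$.

The adjunctions $h^*\dashv h_*$ show that $\TSp$ is complete and cocomplete. A diagram $i\mapsto(X_i,P_i)$ has limit and colimit
\begin{equation}\label{eq:T0}
\bigl(\llim X_i,\ \rlim\pi_i^*P_i\bigr),\qquad\bigl(\rlim X_i,\ \llim(p_i)_*P_i\bigr),
\end{equation}
where $\pi_i$ and $p_i$ are the projections and coprojections in $\Sp$. The stalk of the limit at $y$ is $\rlim(P_i)_{\pi_iy}$ (cf.\ \cite[Remark 5.2]{Ara22}). In every context, disjoint unions are coproducts in $\ASp$.

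For a diagram $D$ in $\ASp$, let $\Coc(D)$ be the category of cocones under $D$ in $\ASp$.

\begin{Lem}\label{lem:coref}
Suppose that a fully faithful functor $\G^{\op}\to\Coc(D)$ has a right adjoint.
\begin{enumerate}[label=(\arabic*)]
\item If $\ASp$ has limits of shape $\I$, then $\G$ has colimits of shape $\I^{\op}$.
\item $D$ has a colimit iff $\G$ has a terminal object.
\end{enumerate}
\end{Lem}
\begin{proof}
The vertex functor $\Coc(D)\to\ASp$ creates limits, and a full coreflective subcategory inherits limits by coreflection. The inclusion of such a subcategory preserves colimits, and its essential image is closed under colimits. Apply this to initial objects.
\end{proof}

\section{Test Pairs}\label{sec:test}

\subsection{Equalizers and Local Spatiality}

For an ultrafilter $\U$ on a set $J$, the ultraproduct of models $B_j$ is $\uprod B_j=\rlim_{U\in\U}\prod_{j\in U}B_j$. It satisfies every coherent sequent valid in all the $B_j$, and $\Hom(N,-)$ commutes with ultraproducts for $N\in\K_\omega$.

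We will use the following construction twice. Let $C=\rlim_{j\in J}N_j$ over a directed poset, with transition maps $n_{ij}$, and let $\U$ contain all the sets $\{j: j\ge i\}$. Then any family of homomorphisms $b_j\colon N_j\to B_j$ induces
\begin{equation}\label{eq:ultra}
[b_j]\colon C\to\uprod B_j,
\end{equation}
whose restriction to $N_i$ is represented by $(b_jn_{ij})_{j\ge i}$.

\begin{Def}
A \textbf{test pair} is a pair of homomorphisms $f,g\colon B\rightrightarrows\uprod B_j$, where $B$ and all the $B_j$ are local. We write $\iota\colon E\to B$ for its equalizer in $\K$, and $\E(f,g)$ for the full subcategory of $\K/B$ consisting of the admissible morphisms $e\colon A\to B$ with $fe=ge$.
\end{Def}

If $\T$ is closed under ultraproducts, as in every Coste context, then the test pairs are just the parallel pairs of homomorphisms between local models. Since $E$ is a substructure of $B$, the equalizer $\iota$ is admissible iff
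\begin{equation}\label{eq:eq}
B\models\psi(\bm a,\bm b)\ \text{ and }\ f\bm a=g\bm a\quad\Longrightarrow\quad f\bm b=g\bm b
\qquad\text{for all }(\varphi,\psi)\in\Lambda.
\end{equation}

\begin{Def}
The context is \textbf{locally spatial} if, for each $(\varphi,\psi)\in\Lambda$, every solution $(\bm a,\bm b)$ of $\psi$ in a local model satisfies some regular formula $\theta(\bm u,\bm v)$ for which the sequent
\begin{equation}\label{eq:unique}
\theta(\bm u,\bm v)\land\theta(\bm u,\bm v')\vdash\bm v=\bm v'
\end{equation}
holds in all local models.
\end{Def}

Here a regular formula is one built with $\land$ and $\exists$. A spatial context is locally spatial, with $\theta=\psi$. For a Coste context, compactness turns the definition into the following: for each $\psi$ there are finitely many such formulas with $T\models\psi\vdash\theta_1\lor\dots\lor\theta_r$.

\begin{Prop}\label{prop:ls}
A context is locally spatial iff the equalizer of every test pair is admissible.
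\end{Prop}
\begin{proof}
Assume local spatiality and the hypothesis of \eqref{eq:eq}, and choose $\theta$ for $(\bm a,\bm b)$. The ultraproduct satisfies $\theta(f\bm a,f\bm b)$, $\theta(f\bm a,g\bm b)$, and \eqref{eq:unique}. Hence $f\bm b=g\bm b$.

Conversely, suppose that no $\theta$ exists for a solution $M_\psi\to B$ in a local model. Write this morphism as a directed colimit of morphisms $M_\psi\to N_j$ with $N_j\in\K_\omega$. The solutions of $\psi$ which extend to $N_j$ are defined by a regular formula $\theta_j$, and our solution satisfies it. So \eqref{eq:unique} fails for $\theta_j$ in some local model $B_j$. This gives $b_j,b_j'\colon N_j\to B_j$ which agree on $\bm u$ and differ on $\bm v$. The test pair $[b_j],[b_j']$ from \eqref{eq:ultra} violates \eqref{eq:eq}.
\end{proof}

\subsection{The Span of a Test Pair}

Let $Q\in\K(Y)$, and let $(y_j)_{j\in J}$ converge to $y$ along $\U$. Taking germs of local sections defines a homomorphism
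\[ \spz\colon Q_y\to\uprod Q_{y_j},\qquad a_y\mapsto[a_{y_j}]. \]
Topologize $J\sqcup\{\infty\}$ so that the points of $J$ are isolated and the neighborhoods of $\infty$ are the sets $U\cup\{\infty\}$ with $U\in\U$. A homomorphism $t\colon A\to\uprod B_j$ defines a modelled space $\X(t)$ on this space. Its sections over $U\subseteq J$ are $\prod_{j\in U}B_j$, and those over a neighborhood $U\cup\{\infty\}$ are the pullback of $\prod_{j\in U}B_j\to\uprod B_j$ along $t$. The stalks are $A$ and the $B_j$, and $\spz=t$.

A morphism $h\colon\X(t)\to(Y,Q)$ thus consists of points $y_j$ converging to a point $y$ along $\U$, and homomorphisms $h_j\colon Q_{y_j}\to B_j$ and $h_\infty\colon Q_y\to A$, such that
\begin{equation}\label{eq:square}
t\circ h_\infty=(\uprod h_j)\circ\spz.
\end{equation}

For a test pair $f,g$, let $\X_\delta$ be the discrete space $J\sqcup\{\infty\}$ with stalks $B_j$ and $B$. The identities on points and stalks give a span in $\ASp$,
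\[ \Delta(f,g)\colon\qquad\X(f)\longleftarrow\X_\delta\longrightarrow\X(g). \]

\begin{Lem}\label{lem:test}
Let $f,g$ be a test pair.
\begin{enumerate}[label=(\arabic*)]
\item A cocone under $\Delta(f,g)$ in $\TSp$ is the same as a morphism $h\colon\X(f)\to(Y,Q)$ with $fh_\infty=gh_\infty$. If the cocone lies in $\ASp$, then $h_\infty\in\E(f,g)$.
\item If $e\colon A\to B$ equalizes $f,g$, then $\X(fe)$ is the vertex of a cocone with stalk maps $e$ and $\id_{B_j}$. The pushout of $\Delta(f,g)$ in $\TSp$ is $\X(f\iota)$.
\item The functor $\E(f,g)^{\op}\to\Coc(\Delta(f,g))$, $e\mapsto\X(fe)$, is fully faithful and has the right adjoint $h\mapsto h_\infty$.
\end{enumerate}
\end{Lem}
\begin{proof}
The two legs of a cocone have the same points and stalk maps, and these must satisfy \eqref{eq:square} both for $t=f$ and for $t=g$. This proves (1).

A morphism of cocones from $\X(fe)$ to $h$ has its underlying map and its stalk maps at $J$ prescribed. At $\infty$ it is a homomorphism $h'$ with $eh'=h_\infty$, and \eqref{eq:square} is then automatic. So these morphisms correspond to the factorizations of $h_\infty$ through $e$. This gives (2). It also gives (3), because $h'$ is admissible by cancellation when $e$ and $h_\infty$ are.
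\end{proof}

\section{Spectra of Modelled Spaces}\label{sec:spectra}

\subsection{A Representability Theorem}

Fix a $T_0$-modelled space $(Y,Q)$. A \textbf{local point} $p$ consists of a point $y_p\in Y$ and an ind-\'etale morphism $\ell_p\colon Q_{y_p}\to C_p$ with $C_p$ local. An isomorphism of local points over the same $y$ is an isomorphism under $Q_y$.

Let $h\colon(Z,R)\to(Y,Q)$ be a morphism with $(Z,R)$ locally modelled, and let $z\in Z$. The ind-\'etale part of $h_z$ is a local point over $hz$, which we call the \textbf{type} of $h$ at $z$. Composing $h_z$ with an admissible morphism does not change its ind-\'etale part. So a class $\Sigma$ of local points, closed under isomorphisms, defines a presheaf on $\ASp$:
\[ F_\Sigma(Z,R)=\{\,h\colon(Z,R)\to(Y,Q)\ :\ \text{all types of $h$ belong to }\Sigma\,\}. \]

\begin{Def}
The class $\Sigma$ is \textbf{thin} if, whenever $p,p_j\in\Sigma$ and $(y_{p_j})_j$ converges to $y_p$ along $\U$, there is at most one $f\colon C_p\to\uprod C_{p_j}$ with $f\ell_p=(\uprod\ell_{p_j})\circ\spz$.
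\end{Def}

Taking $J$ to be a singleton, we see that the members of a thin class have no non-trivial automorphisms. By \eqref{eq:split}, $\Sigma$ is thin as soon as the following holds:
\begin{equation}\label{eq:crit}
\begin{gathered}
\text{for each $p\in\Sigma$ and each test pair $f,g$ on $C_p$ with $f\ell_p=g\ell_p$,}\\
\text{the morphism $\ell_p$ factors through an object of $\E(f,g)$.}
\end{gathered}
\end{equation}

\begin{Thm}\label{thm:rep}
The presheaf $F_\Sigma$ is representable iff $\Sigma$ is thin.
\end{Thm}

Necessity is quick. Let $f,g$ be two maps as in the definition of thinness. They form a test pair, and $\ell_p,\ell_{p_j}$ define a cocone under $\Delta(f,g)$ with vertex $(Y,Q)$ whose legs belong to $F_\Sigma$. If $F_\Sigma$ is representable, this cocone lifts to a cocone in $\ASp$ whose vertex is the representing object. By Lemma \ref{lem:test}(1), $\ell_p$ factors through an object of $\E(f,g)$. That object is a split epimorphism by \eqref{eq:split}, so $f=g$.

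In the rest of this subsection we assume that $\Sigma$ is thin and construct the representing object.

\paragraph{Charts}
A \textbf{chart} is a triple $c=(V,k,a)$, where $V\subseteq Y$ is open, $k\colon M\to N$ belongs to $\V$, and $a\colon M\to QV$. We take $k$ from a fixed skeleton, so that the charts form a set. A local point $p$ with $y_p\in V$ may have \textbf{lifts} to $c$, that is, morphisms $b\colon N\to C_p$ with $bk=\ell_pa_{y_p}$. Unlike in the spatial case, it may have several.

A morphism $c\to c'$ of charts with $V'\subseteq V$ is a commutative square $(m,n)\colon k\to k'$ such that $a'm=a|_{V'}$. It sends a lift $b'$ to $c'$ to the lift $b'n$ to $c$. Let $\cN(p)$ be the category of pairs $(c,b)$ with $b$ a lift of $p$ to $c$, where morphisms satisfy $b'n=b$.

\begin{Lem}\label{lem:charts}
The category $\cN(p)$ is filtered, and $\ell_p$ is the colimit in $\K^{\mathbf 2}$ of the arrows $k$ over $\cN(p)$, with coprojections $(a_{y_p},b)$.
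\end{Lem}
\begin{proof}
For an open $V\ni y_p$, let $\alpha_V=\gamma_V\ell_V$ be the factorization of $QV\to Q_{y_p}\to C_p$. Then $\cN(p)$ is the Grothendieck construction of $V\mapsto\V\downarrow\alpha_V$, a filtered diagram of filtered categories. So it is filtered, and the colimit is $\rlim_V\ell_V$ by Proposition \ref{prop:fact}. Both classes of the factorization system are closed under filtered colimits. Since $\ell_p=(\rlim\gamma_V)(\rlim\ell_V)$ is ind-\'etale, $\rlim\gamma_V$ is invertible.
\end{proof}

The next lemma takes the place of spatiality.

\begin{Lem}\label{lem:key}
Let $p\in\Sigma$ and $(c_0,b_0)\in\cN(p)$. There is a morphism $(m,n)\colon(c_0,b_0)\to(c,b)$ in $\cN(p)$ such that $b'n=b''n$ for any two lifts $b',b''$ to $c$ of any $q\in\Sigma$.
\end{Lem}
\begin{proof}
The category $(c_0,b_0)\downarrow\cN(p)$ is filtered and final in $\cN(p)$. Choose a final functor into it from a directed poset $J$ \cite[Theorem 1.5]{AR94}. We obtain charts $c_j=(V_j,k_j\colon M_j\to N_j,a_j)$ and compatible maps $n_j\colon N_0\to N_j$, with $\ell_p=\rlim_jk_j$.

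Suppose that the lemma fails. Then for each $j$ some $q_j\in\Sigma$ has lifts $b_j',b_j''$ to $c_j$ with $b_j'n_j\ne b_j''n_j$. Take $\U$ as in \eqref{eq:ultra}. By finality, every neighborhood of $y_p$ contains $V_j$ for large $j$, so $(y_{q_j})_j$ converges to $y_p$ along $\U$. Put
\[ f=[b_j'],\quad g=[b_j'']\colon\ C_p\to\uprod C_{q_j}. \]
On $M_i$, each of $f\ell_p$, $g\ell_p$, and $(\uprod\ell_{q_j})\circ\spz$ is represented by $(\ell_{q_j}\circ(a_i)_{y_{q_j}})_{j\ge i}$. As $Q_{y_p}=\rlim_iM_i$, these three maps coincide. But $fb_0$ and $gb_0$ are represented by $(b_j'n_j)_j$ and $(b_j''n_j)_j$, which differ at every $j$. Since $N_0$ is finitely presentable, $f\ne g$. This contradicts thinness.
\end{proof}

\paragraph{The space $X_\Sigma$}
Let $c$ be a chart. Call an element $t\in N$ \textbf{single-valued} if, for each $q\in\Sigma$, the element $b(t)\in C_q$ does not depend on the lift $b$ of $q$ to $c$. When $q$ has a lift, denote this element by $t_q$. By Lemmas \ref{lem:charts} and \ref{lem:key},
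\begin{equation}\label{eq:onto}
\text{for $p\in\Sigma$, every element of $C_p$ is $t_p$ for a single-valued $t$ in some chart.}
\end{equation}
In particular the cardinalities of the $C_p$ are bounded. So we can choose a set $X_\Sigma$ of representatives of the isomorphism classes in $\Sigma$.

Let $D(c)\subseteq X_\Sigma$ be the set of points having a lift to $c$. The identity of the initial model, with $V=Y$, gives $D(c)=X_\Sigma$. Moreover $D(c)\cap D(c')$ is the set attached to the chart on $V\cap V'$ with arrow $k\amalg k'$. We give $X_\Sigma$ the topology with basis $\{D(c)\}_c$.

\paragraph{The structure sheaf}
For an open $W\subseteq X_\Sigma$, let $\cO(W)\subseteq\prod_{q\in W}C_q$ consist of the families which, near each point of $W$, have the form $q\mapsto t_q$ for a single-valued element $t$ of some chart.

\begin{Claim}
Let $s^1,\dots,s^r$ be such families defined near $p$, and let $\rho$ be an atomic formula. If $C_p\models\rho(s^1_p,\dots,s^r_p)$, then $C_q\models\rho(s^1_q,\dots,s^r_q)$ for all $q$ near $p$.
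\end{Claim}
\begin{proof}
Represent $s^i$ near $p$ by a single-valued $t^i$ in a chart $c_i$, and choose a lift $b_i$ of $p$ to $c_i$. By Lemma \ref{lem:charts}, there are morphisms $(m_i,n_i)\colon(c_i,b_i)\to(c,b)$ in $\cN(p)$ such that $N\models\rho(n_1t^1,\dots,n_rt^r)$. If $q$ has a lift $b'$ to $c$, then $b'n_i$ is a lift to $c_i$, so $t^i_q=b'(n_it^i)$. Hence $\rho(t^1_q,\dots,t^r_q)$ holds on the neighborhood $D(c)$ of $p$.
\end{proof}

Let $\mu$ be a function symbol. By \eqref{eq:onto}, some section $s$ near $p$ satisfies $s_p=\mu(s_p^1,\dots,s_p^r)$, and by the claim this equation holds near $p$. So $\cO(W)$ is a substructure of the product, and $\cO$ is a sheaf of $\mathcal L$-structures. The evaluation $\cO_p\to C_p$ is surjective by \eqref{eq:onto} and reflects atomic formulas by the claim. It is therefore an isomorphism, and $(X_\Sigma,\cO)$ is locally modelled.

The map $p\mapsto y_p$ and the homomorphisms $\ell_p$ define a morphism $\varepsilon\colon(X_\Sigma,\cO)\to(Y,Q)$. Indeed, $\varepsilon^{-1}V$ is basic open. A section $a\in QV$ gives a chart $(V,\id_L,a)$, where $L$ is free on one generator, and this generator is single-valued with values $\ell_q(a_{y_q})$. The type of $\varepsilon$ at $p$ is $p$, so $\varepsilon\in F_\Sigma(X_\Sigma,\cO)$.

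\paragraph{The universal property}
Let $h\in F_\Sigma(Z,R)$. For each $z\in Z$ there are a point $p=\bar hz\in X_\Sigma$ over $hz$ and an admissible $\gamma_z\colon C_p\to R_z$ with $h_z=\gamma_z\ell_p$. They are unique, because factorizations are unique up to isomorphism and $p$ has no non-trivial automorphism. So at most one admissible morphism $\bar h$ satisfies $\varepsilon\bar h=h$, and it remains to see that these data form a morphism.

Suppose that $\bar hz$ has a lift $b$ to $c=(V,k,a)$. Since $M$ and $N$ are finitely presentable, $\gamma_zb$ extends to a morphism $\tilde b\colon N\to RW$, on a neighborhood $W\subseteq h^{-1}V$ of $z$, such that $\tilde bk$ is the composite $M\to QV\to RW$. For $z'\in W$, orthogonality of $k$ and $\gamma_{z'}$ gives a lift $b'$ of $\bar hz'$ to $c$ with $\gamma_{z'}b'=\tilde b_{z'}$. Hence $W\subseteq\bar h^{-1}D(c)$, which proves continuity. If $t\in N$ is single-valued, then $\gamma_{z'}(t_{\bar hz'})=\tilde b(t)_{z'}$ on $W$. So the $\gamma_z$ take local sections to local sections. This completes the proof of Theorem \ref{thm:rep}.\qed

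\subsection{Existence of Spectra}

\begin{Thm}\label{thm:spectra}
For any context, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item The context is locally spatial.
\item The equalizer of every test pair is admissible.
\item The forgetful functor $\ASp\to\TSp$ has a right adjoint.
\item The functor $\Gamma\colon\ASp\to\K^{\op}$ has a right adjoint.
\end{enumerate}
\end{Thm}
\begin{proof}
(i)$\Leftrightarrow$(ii) is Proposition \ref{prop:ls}.

(ii)$\Rightarrow$(iii): Let $\Sigma$ be the class of all local points of $(Y,Q)$. It satisfies \eqref{eq:crit}, since $\iota\in\E(f,g)$. So $F_\Sigma=\TSp(-,(Y,Q))$ is representable on $\ASp$.

(iii)$\Rightarrow$(iv): Compose with $A\mapsto(\{*\},A)$, the right adjoint of global sections on $\TSp$.

(iv)$\Rightarrow$(ii): Assume the hypothesis of \eqref{eq:eq}. After restricting $J$ to a member of $\U$, the morphism $f\bm a=g\bm a\colon M_\varphi\to\uprod B_j$ is represented by morphisms $M_\varphi\to B_j$. Together with $\bm a$, they define a cocone under $\Delta(f,g)$ with vertex $(\{*\},M_\varphi)$. By adjointness it lifts to a cocone in $\ASp$ with vertex $\Spec(M_\varphi)$. By Lemma \ref{lem:test}(1), $\bm a\colon M_\varphi\to B$ factors through some $e\in\E(f,g)$. As $e$ is admissible, $\bm b$ lies in its image. Hence $f\bm b=g\bm b$.
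\end{proof}

\begin{Thm}\label{thm:relative}
For any context, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item For every locally modelled space $(X,P)$, the forgetful functor
\[ \ASp/(X,P)\to\TSp/(X,P) \]
has a right adjoint.
\item Every test pair with $\E(f,g)$ non-empty has an admissible equalizer.
\end{enumerate}
\end{Thm}
\begin{proof}
(ii)$\Rightarrow$(i): Given $\pi\colon(Y,Q)\to(X,P)$, let $\Sigma$ be the class of local points $p$ for which $\ell_p\pi_{y_p}$ is admissible. By cancellation, $h$ belongs to $F_\Sigma$ iff $\pi h$ is admissible. If $f\ell_p=g\ell_p$, then $\ell_p\pi_{y_p}\in\E(f,g)$, so $\iota\in\E(f,g)$ and \eqref{eq:crit} holds. The admissible morphism $\pi\varepsilon\colon(X_\Sigma,\cO)\to(X,P)$ is the value of the right adjoint at $\pi$.

(i)$\Rightarrow$(ii): Let $e\in\E(f,g)$. Then $\Delta(f,g)$ is a diagram in $\ASp/\X(fe)$, and its pushout $\X(f\iota)$ is an object of $\TSp/\X(fe)$. By adjointness, the pushout cocone lifts along the counit to a cocone in $\ASp$. So $\iota$ factors through some $e'\in\E(f,g)$. Since $e'$ also factors through the monomorphism $\iota$, the latter is a retract of $e'$ and is admissible.
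\end{proof}

Theorem \ref{thm:rep} also decides whether a single model $A$ has a spectrum. We compare the answer with Coste's construction, using the following facts \cite[\S4.1]{Cos79}, \cite[\S2]{Osm21a}. In a Coste context, the pushouts $\lambda\colon A\to A_\lambda$ of morphisms in $\V$ are the objects of a site with finite limits and finite covers. Its topos $\mathcal S_A$ has enough points by Deligne's theorem. The category of points is that of the \textit{localizations} of $A$, that is, the ind-\'etale morphisms $A\to C$ with $C$ local. The sheaf $\tilde\lambda$ associated with $\lambda$ has stalk $\Hom_A(A_\lambda,C)$ at $C$.

\begin{Cor}\label{cor:topos}
For a Coste context and a $T_0$-model $A$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Hom(A,\Gamma(-))$ is representable on $\ASp$.
\item There is at most one morphism under $A$ from any localization of $A$ to any other.
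\item The topos $\mathcal S_A$ is localic.
\end{enumerate}
\end{Cor}
\begin{proof}
Condition (i) says that the class of all local points of $(\{*\},A)$ is thin, and this implies (ii). Conversely, let $f,g\colon C\rightrightarrows\uprod C_j$ agree on $A$. The ultraproduct is local, so $A\to\uprod C_j$ factors as a localization $A\to C'$ followed by an admissible morphism. Both $f$ and $g$ lift to $C'$ under $A$, so (ii) gives $f=g$.

The points of a localic topos form a preorder, so (iii) implies (ii). Assume (i). Each $\lambda$ comes from a chart $c_0$, and the germs of $\tilde\lambda$ are the lifts to $c_0$. By Lemma \ref{lem:key}, each germ lies in the image of a morphism $\tilde\mu\to\tilde\lambda$ whose image has at most one element in every stalk. These images are subterminal and cover $\tilde\lambda$. Thus $\mathcal S_A$ is generated by subterminal objects.
\end{proof}

\section{Limits of Modelled Spaces}\label{sec:limits}

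\begin{Thm}\label{thm:limits}
For any context and any small category $\I$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\ASp$ has all limits of shape $\I$.
\item For every test pair, $\E(f,g)$ has all colimits of shape $\I^{\op}$.
\item For every test pair, every functor $\I^{\op}\to\E(f,g)$ admits a cocone.
\end{enumerate}
\end{Thm}
\begin{proof}
(i)$\Rightarrow$(ii) follows from Lemmas \ref{lem:test}(3) and \ref{lem:coref}(1), and (ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i): Let $i\mapsto(X_i,P_i)$ be a diagram in $\ASp$, and let $(Y,Q)$ be its limit in $\TSp$, with projections $\pi_i$. Let $\Sigma$ be the class of local points $p$ such that all the composites
\[ e_i\colon(P_i)_{\pi_iy_p}\longrightarrow Q_{y_p}\xrightarrow{\ \ell_p\ }C_p \]
are admissible. By cancellation, $F_\Sigma$ is the presheaf of cones in $\ASp$ over the diagram. So the limit exists iff $\Sigma$ is thin.

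We verify \eqref{eq:crit}. If $f\ell_p=g\ell_p$, then the $e_i$ form a functor $\I^{\op}\to\E(f,g)$. Let $e$ be the vertex of a cocone under it. Since $Q_{y_p}=\rlim(P_i)_{\pi_iy_p}$, the morphism $\ell_p$ factors through $e$.
\end{proof}

\begin{Cor}\label{cor:limits}
\begin{enumerate}[label=(\arabic*)]
\item In every context, $\ASp$ has cofiltered limits.
\item $\ASp$ has a terminal object iff every $\E(f,g)$ is non-empty.
\item Under the conditions of Theorem \ref{thm:relative}, $\ASp$ has limits of all non-empty small diagrams.
\end{enumerate}
\end{Cor}
\begin{proof}
The category $\E(f,g)$ is closed under filtered colimits in $\K/B$, which gives (1). For (2), take $\I$ empty. In case (3), $\E(f,g)$ is either empty or has the terminal object $\iota$.
\end{proof}

\section{Colimits of Modelled Spaces}\label{sec:colimits}

In general a colimit in $\ASp$ is not the colimit in $\TSp$: its structure sheaf has to be corrected. Let $D\colon i\mapsto(X_i,P_i)$ be a small diagram in $\ASp$, and let $(Z,R)$ be its colimit in $\TSp$, with coprojections $p_i$. Define $\G(D)$ to be the full subcategory of $\K(Z)/R$ consisting of those $S\to R$ for which all the composites
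\begin{equation}\label{eq:good}
S_{p_ix}\to R_{p_ix}\to(P_i)_x\qquad(x\in X_i)
\end{equation}
are admissible.

\begin{Lem}\label{lem:good}
\begin{enumerate}[label=(\arabic*)]
\item The assignment $S\mapsto(Z,S)$ is a fully faithful functor $\G(D)^{\op}\to\Coc(D)$ with a right adjoint.
\item If $\G(D)$ has finite colimits, then it has a terminal object.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Every point of $Z$ has the form $p_ix$. Hence the objects of $\G(D)$ have local stalks, and its morphisms are stalkwise admissible by cancellation. So the functor is well defined. A cocone in $\ASp$ with vertex $(W,S')$ corresponds to a continuous map $w\colon Z\to W$ and a morphism $w^*S'\to R$, which belongs to $\G(D)$. A morphism of cocones $(Z,S)\to(W,S')$ must have underlying map $w$, and it amounts to a morphism $w^*S'\to S$ over $R$. Thus $(W,S')\mapsto w^*S'$ is a right adjoint, and the unit is invertible.

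(2) The composites \eqref{eq:good} define a functor $\K(Z)/R\to\prod_{i,x}\K^{\mathbf 2}$ between locally presentable categories which preserves filtered colimits. The admissible morphisms form a reflective subcategory of $\K^{\mathbf 2}$ by Proposition \ref{prop:fact}, and it is closed under filtered colimits. The inverse image of an accessible, accessibly embedded full subcategory under an accessible functor is accessible \cite[Remark 2.50]{AR94}. So $\G(D)$ is accessible, and it has filtered colimits. If it also has finite colimits, it is cocomplete. A cocomplete accessible category is complete \cite[Corollary 2.47]{AR94}, so it has a terminal object.
\end{proof}

We can now prove the main theorem.

\begin{Thm}\label{thm:main}
For any context, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\ASp$ has all small limits.
\item $\ASp$ has finite limits.
\item $\ASp$ has all small colimits.
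\item $\ASp$ has coequalizers.
\item $\ASp$ has filtered colimits.
\item For every test pair, $\E(f,g)$ has a terminal object.
\end{enumerate}
When these conditions hold, the forgetful functor $\ASp\to\Sp$ preserves colimits.
\end{Thm}
\begin{proof}
The implication (vi)$\Rightarrow$(i) follows from Theorem \ref{thm:limits}. Clearly (i) implies (ii), and (iii) implies (iv) and (v).

(ii)$\Rightarrow$(iii): By Lemmas \ref{lem:good}(1) and \ref{lem:coref}(1), $\G(D)$ has finite colimits. So it has a terminal object $S$, and $(Z,S)$ is a colimit of $D$ by Lemma \ref{lem:coref}(2). This also proves the last assertion.

(iv)$\Rightarrow$(vi): Coproducts always exist, so $\Delta(f,g)$ has a pushout. Apply Lemmas \ref{lem:test}(3) and \ref{lem:coref}(2).

(v)$\Rightarrow$(vi): We may assume that $\U$ is non-principal. Indeed, if $\U$ is principal, the codomain of $f,g$ is local, and embedding it diagonally into a non-principal ultrapower does not change $\E(f,g)$.

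For a finite set $J_0\subseteq J$, let $\mathbf W(J_0)$ be the pushout in $\TSp$ of $\X(f)$ and $\X(g)$ along the discrete modelled space on $J_0\cup\{\infty\}$. The point $\infty$ has a basis of neighborhoods disjoint from $J_0$. So by \eqref{eq:T0} the stalk there is $B\times_BB=B$. The remaining points are isolated, with stalks $B_j$. Thus the two coprojections are jointly surjective and induce isomorphisms on stalks. It follows that the $\mathbf W(J_0)$ form a directed diagram in $\ASp$ having the same cocones as $\Delta(f,g)$. Its colimit is a pushout of $\Delta(f,g)$, and we conclude as before.
\end{proof}

For a Coste context, the codomain of a test pair is always local. We can then take $J=\mathbb N$ in the last argument, so colimits of sequences suffice in (v).

\begin{Cor}\label{cor:closed}
For any context, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item The context is locally spatial.
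\item For every small diagram in $\ASp$, the colimit cocone in $\TSp$ lies in $\ASp$.
\item $\ASp$ is complete, and the conditions of Theorem \ref{thm:relative} hold.
\end{enumerate}
In this case $\ASp$ is cocomplete, with colimits computed in $\TSp$.
\end{Cor}
\begin{proof}
Condition (i) says that $\iota\in\E(f,g)$ for every test pair, and then $\iota$ is terminal. So (i)$\Leftrightarrow$(iii) by Theorems \ref{thm:main} and \ref{thm:relative}. Under (i), $\ASp$ is cocomplete and the forgetful functor is a left adjoint. This gives (ii) and the last assertion. Conversely, apply (ii) to $\Delta(f,g)$: by Lemma \ref{lem:test}(2), $\iota$ is a stalk map of the colimit cocone.
\end{proof}

For spatial Coste contexts we recover Theorems 3.1, 4.1, and 5.3 of \cite{Ara22}.

\section{Examples}\label{sec:examples}

\subsection{The Real \'Etale and \'Etale Contexts}

Let $T_0$ be the theory of commutative rings. Let $\Lambda$ consist of $(u=u,\ uv=1)$ and, for each $n\ge1$, the pair
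\[ \bigl(\bm u=\bm u,\ \ p(v)=0\land p'(v)w=1\bigr),\qquad p=x^n+u_{n-1}x^{n-1}+\dots+u_0. \]
A homomorphism is admissible iff it reflects units and induces bijections on the simple roots of monic polynomials. Let $\T_r$ (resp.\ $\T_s$) be the class of henselian local rings with real closed (resp.\ separably closed) residue field. Both classes are closed under ultraproducts. We will use repeatedly that, in a local ring, a simple root is determined by its residue.

\begin{Lem}
The triples $(T_0,\T_r,\Lambda)$ and $(T_0,\T_s,\Lambda)$ are contexts. In each of them, the admissible morphisms between local models are the local homomorphisms.
\end{Lem}
\begin{proof}
Let $A\to B$ be admissible with $B$ henselian local. Then $A$ is a local ring and the map is local, giving an extension of residue fields $\kappa_A\subseteq\kappa_B$. If $p\in A[x]$ is monic, a simple root of $p$ in $\kappa_B$ lifts to $B$, and hence to $A$. So $A$ is henselian, and $\kappa_A$ is separably closed in $\kappa_B$. Therefore $\kappa_A$ is real closed, or separably closed, if $\kappa_B$ is.

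Conversely, for a local homomorphism between members of one class, $\kappa_A$ is separably closed in $\kappa_B$. So a simple root of $p$ in $B$ has residue in $\kappa_A$, and it comes from a unique root in $A$ by Hensel's lemma.
\end{proof}

Neither context is spatial, since $x^2-1$ can have two simple roots. In view of Corollary \ref{cor:topos}, the next proposition is an algebraic counterpart of the spatiality theorem of Coste and Roy \cite{CR80}. We give a direct proof.

\begin{Prop}
The context $(T_0,\T_r,\Lambda)$ is locally spatial.
\end{Prop}
\begin{proof}
Let $f,g\colon B\rightrightarrows B'$ be homomorphisms between rings in $\T_r$, with equalizer $E$. We verify \eqref{eq:eq}. The inverse of an element of $E$, if it exists, lies in $E$. It remains to show that a simple root $b\in B$ of a monic $p\in E[x]$ of degree $n$ lies in $E$. An element with positive residue is the square of a unit, by Hensel's lemma. So $f$ and $g$ preserve the signs of the residues of units, although they need not be local.

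Let $j<n$ be the largest integer with $p^{(j)}(b)\in\mathfrak m_B$, and put $q=p^{(j)}$. Then $q$ has a root $c\equiv b\pmod{\mathfrak m_B}$, and $q^{(i)}(c)$ is a unit for $1\le i\le n-j$. The residues of $f(c)$ and $g(c)$ are therefore roots of the same polynomial, and each of its derivatives has the same non-zero sign at both. By Thom's lemma \cite[Proposition 2.5.4]{BCR98}, such sign conditions define an interval, on which the polynomial is strictly monotone. So the residues coincide. As the roots are simple, $f(c)=g(c)$.

Replacing $p(x)$ by $p(x+c)$, we may now assume that $b\in\mathfrak m_B$. Write $p=\sum a_ix^i$. Then $a_1$ is a unit. With $\beta=f(b)$ and $\beta'=g(b)$, we have
\[ 0=(\beta-\beta')\,f(a_1)\Bigl(1+\sum_{i\ge2}\ \sum_{r+s=i-1}f(a_i/a_1)\,\beta^r\beta'^{\,s}\Bigr). \]
For $a\in E$ and an integer $m\ge1$, the elements $1\pm mab$ have residue $1$. So the residues of $f(a)\beta$ and $f(a)\beta'$ have absolute value less than $1/m$, that is, they are infinitesimal. This applies in particular to $a=1$. Hence every term of the double sum has infinitesimal residue, the last factor is a unit, and $\beta=\beta'$.
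\end{proof}

\begin{Cor}
The full subcategory of $\mathbf{LRS}$ of spaces whose stalks are henselian with real closed residue fields is complete and cocomplete. It is closed under colimits of ringed spaces, and its inclusion into ringed spaces has a right adjoint, as do the relative versions of this inclusion.\qed
\end{Cor}

\begin{Expl}
In the context $(T_0,\T_s,\Lambda)$, take $f,g$ to be the identity and complex conjugation on $\C$. The image of an admissible morphism into $\C$ contains $\sqrt{-1}$, so $\E(f,g)$ is empty. Thus the category of locally ringed spaces with strictly henselian stalks has no terminal object, and it lacks some coequalizers and some filtered colimits.

Working with $\C$-algebras restores the terminal object, but binary products still fail. Let $B$ be an algebraic closure of $\C(s,t)$, and let $K_1,K_2\subseteq B$ be the algebraic closures of $\C(s),\C(t)$. A product of curves covering the $s$-line and the $t$-line is unramified over the generic point of $s+t=0$. So $s+t$ is not a square in $K_1K_2$, and some automorphism $\sigma$ of $B$ over $K_1K_2$ moves $\sqrt{s+t}$. The objects $K_1,K_2$ of $\E(\id,\sigma)$ then have no cocone, and Theorem \ref{thm:limits} applies.
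\end{Expl}

\subsection{Independence of the Criteria}

\begin{Expl}[Limits and colimits without spectra]\label{ex:div}
Let $T_0$ be the theory of abelian groups equipped with a homomorphism $\tau\mapsto c_\tau$ from $\Q/\Z$. Let $T$ have the additional axioms
\[ c_\tau=0\vdash\bot\quad(\tau\ne0),\qquad u=u\vdash\exists v\,(nv=u),\qquad nu=0\vdash\bigvee_{n\tau=0}u=c_\tau, \]
for $n\ge1$, and let $\Lambda$ consist of the pairs occurring in them. This is a Coste context. Its local models are the divisible groups with torsion subgroup $\Q/\Z$. Every homomorphism between them is bijective on torsion, and hence admissible.

For a test pair, the largest divisible subgroup of $\ker(f-g)$ is a terminal object of $\E(f,g)$. So $\ASp$ is complete and cocomplete. Now let $B=\Q/\Z\oplus\Q$ and
\[ \gamma_j(\tau,q)=(\tau+j!\,q,\ q)\qquad(j\in\mathbb N). \]
The equalizer of $\id$ and $\gamma_1$ is $\Q/\Z\oplus\Z$, which is not divisible. So the conditions of Theorems \ref{thm:spectra} and \ref{thm:relative} both fail.
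\end{Expl}

\begin{Prop}
The category $\ASp$ of Example \ref{ex:div} is not equivalent over $\Sp$ to the corresponding category of any locally spatial context, in any language.
\end{Prop}
\begin{proof}
Consider the following property: if two parallel morphisms over the identity of a space $X$ have the same restriction to a point $x$, then their coequalizer restricts to an isomorphism at $x$. Restriction to $x$ is the cartesian lifting along $\{x\}\to X$, so the property is invariant under equivalences over $\Sp$. It holds in a locally spatial context, because by Corollary \ref{cor:closed} the coequalizer is given by an equalizer of sheaves.

In Example \ref{ex:div}, let $P$ be the constant sheaf $B$ on the one-point compactification $X=\mathbb N\cup\{\infty\}$. Each element of $B$ is fixed by $\gamma_j$ for large $j$. So the $\gamma_j$ and $\gamma_\infty=\id$ define an automorphism $\gamma$ of $(X,P)$. Let $(X,S)$ be the coequalizer of $\id$ and $\gamma$. The image of $S_j\to B$ is a divisible subgroup of $\Q/\Z\oplus\frac1{j!}\Z$, so it lies in $\Q/\Z$. Sections of $P$ are constant near $\infty$, so the image of $S_\infty\to B$ also lies in $\Q/\Z$. Hence the property fails.
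\end{proof}

\begin{Expl}[Relative spectra without completeness]
Let $T_0$ be the theory of posets, and let $T$ be the theory of chains with at most two elements. Let $\Lambda$ contain the pairs needed to write the axioms of $T$, together with $(\top,v=v)$, where $\bm u$ is empty. The admissible morphisms are then the isomorphisms. So $\E(f,g)$ is non-empty only if $f=g$, and relative spectra exist.

On the other hand, let $f,g$ be the two maps from the one-element chain to the two-element chain. Then $\E(f,g)$ is empty, so $\ASp$ is neither complete nor cocomplete. The absence of a terminal object can be seen directly. The spaces $\X(f)$ and $\X(g)$ are two non-isomorphic sheaves on the Sierpi\'nski space, yet both would be inverse images of the structure sheaf of the terminal object along the same map. Here any two parallel admissible morphisms between local models are equal. Thus non-admissible test pairs cannot be omitted from the criteria.

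In this example, the local models and admissible morphisms form a category equivalent to a discrete one with three objects. Its inclusion into $\K$ is a right multi-adjoint, and every homomorphism is left orthogonal to its image. It is therefore a Diers context as defined in \cite[\S1]{Osm20} and \cite[\S7]{JPV22}, although $\Gamma$ has no right adjoint. So the adjunction for arbitrary Diers contexts stated in \cite[\S2]{Osm20}, and quoted as \cite[Theorem 7.1]{JPV22}, needs a further hypothesis, such as thinness. We make no claim about the original formulation in \cite{Die84}.
\end{Expl}

\end{document}
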